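# The tame–wild principle by counting moved points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones and Roberts proved that if the inertial subgroups of a finite group are partitioned by their maximal cyclic subgroups, then every discriminant divisibility valid under tame ramification remains valid under wild ramification. We deduce this from Hilbert's formula for the different by splitting one finite sum. The same count gives their comparison of an algebra with its splitting field. Two complements settle points that their paper leaves open.

## 1. Statements and earlier work

Let $G$ be a finite group. Let $F$ be a number field or a $p$-adic field, $\mathfrak p$ a prime of $F$, and $L/F$ a Galois extension whose group $\Gamma$ is identified with a subgroup of $G$. A finite $G$-set $X$ determines a separable $F$-algebra $K_X$ with $\operatorname{Hom}_F(K_X,L)=X$. Put

$$
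c(X)=v_{\mathfrak p}(\operatorname{disc}K_X/F),\qquad
t_H(X)=|X|-\#\{H\text{-orbits on }X\}\quad(H\le G).
$$

A finite group is *inertial* if it has a normal subgroup of prime-power order with cyclic quotient. It is a *U-group* if each nonidentity element lies in exactly one maximal cyclic subgroup. Examples of U-groups are the cyclic and dihedral groups, $S_4$, $S_5$ and $\mathrm{PGL}_2(q)$.

Regard $c$ and $t_H$ as functions of $X$, and form three cones by taking nonnegative linear combinations:

- the *tame cone* $T_+(G)$, generated by the $t_C$ with $C$ cyclic;
- the *wild cone* $W_+(G)$, generated by the functions $c$ for all choices of $(L/F,\mathfrak p)$;
- the *inertial cone* $\widetilde T_+(G)$, generated by the $t_H$ with $H$ inertial.

These are the cones of [JR14, §3.4]. There $c$ and $t_H$ are encoded as the unique class functions $a_{L/F,\mathfrak p}$ and $a_H$ in the span of the permutation characters $\phi_X$ whose inner products with $\phi_X$ are $c(X)$ and $t_H(X)$. The *universal tame–wild principle* for $G$ is the equality $T_+(G)=W_+(G)$.

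The main theorem is the following.

**Theorem A** (Jones–Roberts [JR14, Theorem 5.3]). *If every inertial subgroup of $G$ is a U-group, then*

$$T_+(G)=W_+(G)=\widetilde T_+(G).$$

A divisibility relation among discriminants is an inequality $\sum_j\lambda_j\,c(X_j)\ge0$ at every prime. So the theorem says that any such relation valid for all tame extensions is valid for all extensions.

Their other general theorem needs no hypothesis on the structure of $G$. Write $c(G)$ for the value of $c$ on the regular $G$-set.

**Theorem B** (Jones–Roberts [JR14, Theorem 7.3]). *Let $G\ne1$ act faithfully on a set $X$ of size $n$, and let $f$ be the largest number of fixed points of a nonidentity element. Then*

$$c(X)\ \ge\ \frac{n-f}{|G|}\,c(G),$$

*with equality for some ramified tame extension. In terms of root discriminants, $\operatorname{rd}(L/F)^{1-f/n}$ divides $\operatorname{rd}(K_X/F)$, and the exponent is already best possible for tame extensions.*

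### Earlier proofs

The only proof of Theorem A that I know is the original one. It expands the Artin character along the upper ramification filtration. It then builds a weighted divisibility poset of power-conjugacy classes and defines integers $u_{I,\sigma}$ by recursion on that poset. It proves an expansion of $a_I$ in terms of these integers by computing character values and inducing [JR14, Lemma 5.1]. Finally it determines their signs for U-groups.

The original proof of Theorem B uses a fourth cone and compares conductors with "preconductors" for each cycle type.

### What is new

The proof of Theorem A below uses no characters, conjugacy classes, posets, recursion or upper numbering. The poset construction, the expansion lemma and the sign analysis are together replaced by the single line (3). Sections 2 and 3 contain the complete proofs of Theorems A and B, and use no result of [JR14].

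The ingredients are classical. Formula (2) is Artin's conductor formula for a permutation representation, and we prove it. Summing over a partition of a group is the device behind Accola's genus relations [Ac69] and the idempotent relations of Kani and Rosen [KR89]. The contribution here is the observation that this device alone proves Theorem A. I claim less novelty for the proof of Theorem B, since termwise estimates of the same kind appear in [JR16, §4] and [BFJ, Lemma 3.2].

Sections 4 and 5 prove two complements, which are not needed for Theorems A and B.

**Theorem C.** *The universal tame–wild principle holds for*

*(a) $S_3\times C_3$ and $A_4\times C_2$;*

*(b) $C_{p^2}\times C_p$ for every prime $p$, and the nonabelian group $p_-^{1+2}$ of order $p^3$ and exponent $p^2$ for every odd prime $p$.*

The cases $S_3\times C_3$ and $C_{p^2}\times C_p$ are proved in [JR14, Theorems 6.2 and 6.4] by case analyses of ramification slopes. The case $A_4\times C_2$ is stated in [JR14, §8.1]. The case $p_-^{1+2}$ is left open in [JR14, §6.4] and appears to be new.

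**Theorem D.** *Every inertial subgroup of $G$ is a U-group if and only if $G$ is a U-group.*

Jones and Roberts remark that they know no group satisfying the hypothesis of Theorem A other than U-groups. Theorem D shows that there is none.

## 2. Counting moved points

Let $m_g(X)$ be the number of points of $X$ moved by $g$, so that $m_1=0$. The number of orbits of a group is its average number of fixed points. Hence

$$
|H|\,t_H=\sum_{g\in H}m_g. \tag{1}
$$

Fix a prime $\mathfrak P$ of $L$ above $\mathfrak p$. Its ramification groups are

$$I_n=\{g\in\Gamma: gy\equiv y \bmod \mathfrak P^{n+1}\text{ for all }y\in\mathcal O_L\}\qquad(n\ge0).$$

Put $I=I_0$. The $I_n$ are trivial for large $n$. They are all inertial, because $I_1$ is a normal subgroup of $I$ of prime-power order and $I/I_1$ is cyclic [Se, IV §§1–2]. For $1\ne g\in\Gamma$, let $i(g)$ be the number of $n\ge0$ with $g\in I_n$.

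**Lemma.** *We have*

$$
|I|\,c=\sum_{1\ne g\in I}i(g)\,m_g=\sum_{n\ge0}|I_n|\,t_{I_n}. \tag{2}
$$

*Proof.* For $S\le\Gamma$, Hilbert's formula says that the different of $L/L^S$ has $\mathfrak P$-valuation $\sum_{1\ne g\in S}i(g)$ [Se, IV §1, Proposition 4]. Differents multiply in towers, so the different of $L^S/F$ has $\mathfrak P$-valuation $\sum_{g\in\Gamma\setminus S}i(g)$.

The discriminant of $K_X$ is the norm of its different. In $\mathcal O_L$ it is therefore the product, over $x\in X$, of the differents over $F$ of the fields $x(K_X)=L^{\operatorname{Stab}_\Gamma(x)}$. Since $v_{\mathfrak P}=|I|\,v_{\mathfrak p}$ on $F$,

$$|I|\,c(X)=\sum_{x\in X}\ \sum_{g\in\Gamma,\ gx\ne x}i(g)=\sum_{1\ne g\in I}i(g)\,m_g(X).$$

The second equality in (2) follows from (1) and the definition of $i$. ∎

In the tame case $I$ is cyclic and $I_1=1$, so (2) reads $c=t_I$. Every cyclic subgroup $C\le G$ occurs in this way. Indeed, with $d=|C|$, choose a prime $\ell\nmid d$ and take $F=\mathbf Q_\ell(\zeta_d)$ and $L=F(\ell^{1/d})$.

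## 3. Proofs of Theorems A and B

**Proof of Theorem A.** The tame examples give $T_+(G)\subseteq W_+(G)$, and (2) gives $W_+(G)\subseteq\widetilde T_+(G)$.

Let $H\le G$ be inertial, with maximal cyclic subgroups $C_1,\dots,C_r$. Each nonidentity element of $H$ lies in exactly one $C_j$, and $m_1=0$. So by (1),

$$
|H|\,t_H=\sum_{g\in H}m_g=\sum_{j=1}^r\sum_{g\in C_j}m_g=\sum_{j=1}^r|C_j|\,t_{C_j}. \tag{3}
$$

Thus $\widetilde T_+(G)\subseteq T_+(G)$. ∎

**Proof of Theorem B.** Every $g\ne1$ moves at least $n-f$ points of $X$ and all $|G|$ points of $G$. So $m_g(X)\ge\frac{n-f}{|G|}\,m_g(G)$, and (2) gives the inequality.

Choose $g\ne1$ with $f$ fixed points. Every nonidentity power of $g$ fixes these points and, by the maximality of $f$, no others. So equality holds for a tame extension with $I=\langle g\rangle$.

Finally, $K_G$ is a product of copies of $L$, so it has the same root discriminant as $L$. ∎

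**Remark 1.** For a single extension, the proof needs only that its own inertia group $I$ be a U-group. If the $C_j$ are the maximal cyclic subgroups of $I$, then the $C_j\cap I_n$ partition $I_n$. Splitting the sums in (2) as in (3) gives

$$
c=\sum_{n\ge0}\sum_j\frac{|C_j\cap I_n|}{|I|}\;t_{C_j\cap I_n}. \tag{4}
$$

**Remark 2.** The proof of Theorem A also applies to the Artin conductor of any complex representation $V$, with character $\chi$. Put $m_g=\chi(1)-\chi(g)$ and $t_H=\operatorname{codim}V^H$. Then (1) still holds, and (2) is the definition of the conductor exponent.

## 4. Cyclic subgroups that overlap: proof of Theorem C

In each of the listed groups, a proper subgroup either is cyclic or has all its nonidentity elements of prime order. So the proper subgroups are U-groups, and by (4) we may assume $I=G$.

After completing, $L/F$ is a totally ramified extension of local fields. Its residue characteristic must be the prime $p$ for which $G$ has a noncyclic Sylow subgroup, and $I_1$ is that Sylow subgroup.

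Each group has a central subgroup $Z=\langle z\rangle$ of order $p$ with the following properties. The maximal cyclic subgroups $D_1,\dots,D_k$ containing $Z$ meet pairwise in $Z$, and every other maximal cyclic subgroup $B$ has prime order.

- In (a), $Z$ is the second factor, $|D_j|=p\ell$ and $k=\ell+1$. Here $(p,\ell)=(3,2)$ for $S_3\times C_3$, and $(p,\ell)=(2,3)$ for $A_4\times C_2$.
- In (b), the $p$-th power map is a homomorphism with image $Z$, and $G/Z\cong C_p\times C_p$. There are $p^3-p^2$ elements of order $p^2$, so $|D_j|=p^2$ and $k=p$.

The function $i$ is constant on the generators of any nontrivial cyclic subgroup. So it takes a single value $i_B$ on $B\setminus\{1\}$. It also takes a single value $i_j$ on $D_j\setminus Z$. In (b) this is because these elements generate $D_j$. In (a) it is because they lie outside $I_1$, which gives $i_j=1$.

Splitting the first sum in (2) and using (1), we get

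$$
|G|\,c=\sum_B i_B\,|B|\,t_B+\sum_{j=1}^k i_j\,|D_j|\,t_{D_j}+\Big(i(z)-\sum_{j=1}^k i_j\Big)\,p\,t_Z .
$$

It therefore suffices to prove

$$
i(z)\ge i_1+\dots+i_k. \tag{5}
$$

**Case (a).** If $n\ge1$ and $s\in I$ commutes with an element of $I_n\setminus I_{n+1}$, then $s^n\in I_1$ [Se, IV §2, Corollary 1 to Proposition 9]. Apply this to the central element $z$, with $n=i(z)-1\ge1$ and $s$ of order $\ell$. It gives $\ell\mid n$. Hence $i(z)\ge\ell+1=k$, which is (5).

**Case (b).** As $k=p$, it suffices to show that $i(z)\ge p\,i(g)$ for every $g$ of order $p^2$.

For $H\le G$ and $E=L^H$, the upper numbering of $H$ satisfies $H^{\varphi_H(n)}=H\cap I_n$, where

$$\varphi_H(n)=\frac1{|H|}\sum_{j=1}^n|H\cap I_j|.$$

Write $U_E^w=\{u\in E:v_E(u-1)\ge w\}$ for real $w>0$. We use two standard facts:

- The reciprocity map $E^\times\to H^{\rm ab}$ sends $U_E^w$ onto the image of $H^w$ [Se, IV §3 and XV §2].
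- If $w>p\,v_E(p)/(p-1)$, then $U_E^w$ consists of $p$-th powers [Se, XIV §4].

Put $D=\langle g\rangle$, $K=L^D$ and $e=v_K(p)=p\,v_F(p)$. Put $b=i(g)-1$ and $b'=i(z)-1$, so that $1\le b\le b'$.

First work over $F$. We have $I_1=G$, and $I_j\supseteq D$ for $j\le b$. So

$$w:=\varphi_G(b)\ge1+\frac{b-1}{p}\ge\frac{b+1}{p}.$$

The element $g\in G^w$ has nontrivial image in $G/Z\cong C_p\times C_p$. Hence $U_F^w$ does not consist of $p$-th powers, and $w\le e/(p-1)$. Thus

$$
(p-1)(b+1)\le pe. \tag{6}
$$

Now work over $K$. Since $\varphi_D(b)=b$, we have $D^b=D$, so $g$ is the image of some $u\in U_K^b$. By the binomial theorem, $u^p\in U_K^n$ with $n=\min(pb,\,b+e)$. Its image $g^p$ is nontrivial, so $D^n\ne1$. Therefore $n$ is at most the last upper break of $D$, which is $\varphi_D(b')=b+(b'-b)/p$. Using (6) and $pb\ge b+1$, we obtain

$$b'-b\ \ge\ \min\big(p(p-1)b,\ pe\big)\ \ge\ (p-1)(b+1).$$

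This says $b'+1\ge p(b+1)$, that is, $i(z)\ge p\,i(g)$. ∎

The quaternion group $2_-^{1+2}$ has $k=3=p+1$, so this estimate does not give (5) for it. The principle does fail for that group [JR14, Proposition 6.3]. With Theorem C, it is the only exception among the groups $p_-^{1+2}$.

## 5. Proof of Theorem D

A finite group is a U-group exactly when $\langle a,b\rangle$ is cyclic for all $a,b$ with $\langle a\rangle\cap\langle b\rangle\ne1$. Indeed, in a U-group such $a$ and $b$ lie in the same maximal cyclic subgroup. Conversely, the condition forces two maximal cyclic subgroups that meet nontrivially to coincide. In particular, subgroups of U-groups are U-groups, which proves one direction.

Now suppose that all inertial subgroups of $G$ are U-groups. Let $z\in\langle a\rangle\cap\langle b\rangle$ have prime order $p$. Replace $G$ by $\langle a,b\rangle$, so that $z$ is central. We must show that $G$ is cyclic.

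For an inertial subgroup $H$ containing $z$, let $M(H)$ be its unique maximal cyclic subgroup containing $z$. By uniqueness, $M(H)$ is normal in $H$ and contains every element of $H$ having $z$ as a power. It therefore contains every $y\in H$ of order prime to $p$, since both $y$ and $z$ are powers of $yz$.

Let $r$ be any prime, let $R$ be an $r$-subgroup, and let $y$ be an element of order prime to $pr$ that normalizes $R$. Then $H=R\langle yz\rangle$ is inertial. As a subgroup of the cyclic normal subgroup $M(H)$, the group $\langle y\rangle$ is normal in $H$. Hence

$$[R,y]\subseteq R\cap\langle y\rangle=1.$$

If $r\ne p$, we also have $R\le M(R\langle z\rangle)$, so $R$ is cyclic.

Frobenius's theorem [Go, Theorem 7.4.5] says that a finite group has a normal $r$-complement if every element of order prime to $r$ that normalizes an $r$-subgroup centralizes it. Applied with $r=p$, it gives $G=N\rtimes P$, where $P$ is a Sylow $p$-subgroup. Applied to $N$ for every prime $r$, it shows that $N$ is nilpotent. The Sylow subgroups of $N$ are cyclic, so $N$ is cyclic.

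The central element $z$ lies in $P$. Put $M=M(P)$. For each Sylow subgroup $R$ of $N$, the group $RM$ is inertial, and the cyclic group $M(RM)$ contains both $R$ and $M$. So $M$ centralizes $N$. Consequently $NM$ is cyclic, and $M$ is normal in $NP=G$.

The prime-to-$p$ part of $a$ lies in $N$. The $p$-part of $a$ has a conjugate in $P$. That conjugate has $z$ as a power, so it lies in $M$. Since $M$ is normal, the $p$-part of $a$ lies in $M$ too. Thus $a\in NM$, and likewise $b\in NM$. So $G=NM$ is cyclic. ∎
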